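\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\pmod}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fB}{\mathfrak B}
\newcommand{\ov}{\overline}

\begin{document}

\title{A longer mollifier for cubic Hecke $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\chi_q$ be the cubic residue symbol attached to a squarefree Eisenstein integer $q\equiv1\pmod 9$. We show unconditionally that $L(1/2,\chi_q)\ne0$ for more than $28.8\%$ of such $q$. This doubles the proportion $1/7$ of David, de Faveri, Dunn, and Stucky.

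The gain comes from lengthening the mollifier from $X^{1/6}$ to $X^{28/69}$. The off-diagonal terms are mean values of sums of cubic Gauss sums. We bound them by a recursion which alternates Poisson summation with an amplification by cubes.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of non-vanishing result}

It is expected, following Chowla, that central values of $L$-functions of finite order characters almost never vanish. The method of mollified moments gives non-vanishing for $1/3$ of the primitive Dirichlet characters to a large modulus (Iwaniec and Sarnak \cite{IS}) and for $7/8$ of a family of quadratic characters (Soundararajan \cite{Sou}). In both works the length of the mollifier is almost the square root of the conductor. Cubic characters are harder. Poisson summation produces cubic Gauss sums, and Heath-Brown's cubic large sieve \cite{HB2} has an extra term which cannot be removed \cite{DR,DDH}.

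Let $\omega=e^{2\pi i/3}$, let $N$ be the norm on $\mathbb Q(\omega)$, and put $\chi_q=(\frac{\cdot}{q})_3$. We consider squarefree $q\in\Z[\omega]$ with $q\equiv1\pmod9$. Luo \cite{Luo} found infinitely many non-zero central values in this family, and David and G\"ulo\u{g}lu \cite{DG} obtained the proportion $2/13$ under GRH. The first unconditional positive proportion, $1/7$, is due to David, de Faveri, Dunn, and Stucky \cite{DFDS}. Their theorem has since been extended to quartic characters \cite{CDD} and to characters of any order over suitable number fields \cite{DIPP}, where the cubic proportion is $1/12$. De Faveri \cite{dF} has sharpened the un-mollified second moment. We prove the following.

\begin{theorem}\label{main}
For any fixed $\varepsilon>0$ and all sufficiently large $X$,
\[
\sum_{\substack{q\equiv1\pmod9\\ Nq\le X\\ L(1/2,\chi_q)\ne0}}\mu^2(q)\ \ge\ \Big(\frac{28}{97}-\varepsilon\Big)\sum_{\substack{q\equiv1\pmod9\\ Nq\le X}}\mu^2(q).
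\]
\end{theorem}

The only information on zeros that we use is the classical zero-free region of $\zeta_{\mathbb Q(\omega)}$. In particular the proof does not depend on the zero-free half-plane of \cite{OAI}, or on recent announcements of the extended Riemann hypothesis such as \cite{Liu}.

\subsection{Statement of results on moments}

Call $n\in\Z[\omega]$ \emph{primary} if $n\equiv1\pmod3$. For $k\neq0$ and primary $n$ put $\psi_k(n):=\chi_n(k)$, and let $L(s,\psi_k):=\sum_n\psi_k(n)Nn^{-s}$, summed over primary $n$. For $q\equiv1\pmod9$, cubic reciprocity gives $L(s,\psi_q)=(1-3^{-s})L(s,\chi_q)$.

Our basic upper bound is of Lindel\"of strength for $M\le K^{7/17}$.

\begin{prop}\label{upper}
Let $W\in C_c^\infty(0,\infty)$ and $K,M\ge1$. Then
\[
\sum_{\substack{Nk\le K\\ k\text{ not a cube}}}\Big|\frac{L(1/2,\psi_k)}{\sqrt M}\sum_{b\text{ primary}}\mu(b)\psi_k(b)W\Big(\frac{Nb}M\Big)\Big|^2\ll_{W,\varepsilon}(KM)^\varepsilon\big(K+K^{1/2}M+K^{2/3}M^{17/21}\big).
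\]
\end{prop}

Fix a smooth real function $\phi$ on $(0,\infty)$ with $\phi(x)=-\log x$ for $x\le1/2$ and $\phi(x)=0$ for $x\ge1$. The mollifier is
\[
\cM(k):=\frac1{\log M}\sum_{b\text{ primary}}\frac{\mu(b)\psi_k(b)}{\sqrt{Nb}}\,\phi\Big(\frac{Nb}M\Big).
\]
Fix a non-zero smooth $F\ge0$ supported in $(1,2)$, and write
\[
\cS(a_q):=\sum_{q\equiv1\pmod9}\mu^2(q)\,a_q\,F(Nq/X).
\]

\begin{prop}\label{moments}
Let $0<\theta<28/69$ be fixed and $M=X^\theta$. As $X\to\infty$,
\begin{align*}
\cS\big(L(1/2,\psi_q)\cM(q)\big)&=(1+o(1))\,\cS(1),\\
\cS\big(|L(1/2,\psi_q)\cM(q)|^2\big)&\le\Big(1+\frac1\theta+o(1)\Big)\cS(1).
\end{align*}
\end{prop}

The corresponding ranges in \cite{DFDS} are $\theta<1/4$ for the first moment and $\theta<1/6$ for the second.

\begin{remark}
We do not reach $\theta=1/2$, which would give the proportion $1/3$ of \cite{IS}. Under GRH, Proposition \ref{Abound} below holds trivially with $\alpha=2/3$ in place of $17/21$. The rest of the proof then gives $\theta<3/7$, by \eqref{final}, and the proportion $3/10$. So GRH adds little to this method.
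\end{remark}

\section{High level sketch}

\subsection{The recursion}
This subsection is heuristic. Let $A(k)=T^{-1/2}\sum_{Nn\asymp T}a_n\chi_n(k)$, and let $G(h)=T^{-1/2}\sum a_ng(n)\ov{\chi_n(h)}$, where $g(n)$ is the normalized cubic Gauss sum. Write $\Sigma(K)=\sum_{Nk\le K}|A(k)|^2$ and $B(H)=\sum_{Nh\le H}|G(h)|^2$. Poisson summation gives roughly
\[
\Sigma(K)=\text{diagonal}+O\Big(\frac KT\,B\Big(\frac{T^2}K\Big)\Big),\qquad B(H)\ll H+\frac HT\,\Sigma\Big(\frac{T^2}H\Big).
\]
For a large prime $\pi$ we have $G(h\pi^3)\approx G(h)$, and hence $B(H)\ll P^{-1}B(HP^3)$. Inserting this between the two formulae, with $K_0=K/P^3$, we get
\[
\Sigma(K)-\text{diagonal}\ll(K/K_0)^{2/3}\big(T+\Sigma(K_0)\big).
\]
In our case $A$ is an $L$-value times a polynomial of length $M$, so $T=K^{1/2}M$. At the smaller scale $K_0$ the functional equation shortens $A$ to length $K_0^{1/2}M$. We can therefore descend in small steps to $K_0=M^{8/7}$, where the fourth moment and a large values estimate give $\Sigma(K_0)\ll K_0^{1/2}M$. This produces the off-diagonal bound $K^{2/3}M^{17/21}$.

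\subsection{Three obstacles}
First, $L(s,\psi_k)$ has a pole when $k$ is a cube. We weaken its effect by adding to $A$ sums of the same shape with smaller $M$. We call this centering.

Second, the approximate functional equation for $|L|^2$ contains sums much longer than $X^{1/2}$. We shorten these with Patterson's functional equation \cite{Pat}. The pole of his series creates a term of size $X^{5/6}$ with a complicated dependence on the mollifier. We never compute this term. It is annihilated by $(X\partial_X-5/6)^2$, and the resulting differential equation is integrated from a slightly smaller $X$, where an upper bound is enough.

Third, we cannot sieve out large square factors of $q$. We pass by positivity to a weighted family of cube-free moduli.

\subsection{Origin of the ideas}
Recursions built on Poisson summation and positivity go back to Heath-Brown \cite{HB1,HB2}. The scheme of two Poisson summations followed by the functional equation is taken from the fourth moment estimate for sextic characters in \cite{OAI}. So is the centering of a product of two unweighted sums, and the case $\beta=1$ of Proposition \ref{Abound} is the cubic analogue of that estimate. The use of perfect powers to repeat a large value also comes from that work. Absorbing the factors that couple two Gauss sums into the dual variable, as in Lemma \ref{first}, is a device of de Faveri \cite{dF}. The weight on cube-free moduli appears in \cite{Dia,DIPP}. What we add is the amplification on the Gauss sum side with a mollifier carried through the recursion, the centering for M\"obius coefficients, and the passage to asymptotics.

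\subsection{Conventions}
The letters $h,k,r$ denote elements of $\Z[\omega]$, non-zero unless stated otherwise. The letters $a,b,c,d,e,f,j,\ell,m,n,q,t,u,v$ denote primary elements, and $\pi$ as a divisor is a primary prime. We put $\lambda=\sqrt{-3}$ and $\zeta_\lambda(s)=\sum_nNn^{-s}$. We write $x\sim R$ for $R\le x<2R$.

Throughout, $Z$ is a large parameter, and all lengths and norms lie between $Z^{-O(1)}$ and $Z^{O(1)}$. We write $A\prec B$ if $A\ll_\varepsilon Z^\varepsilon B$ for every $\varepsilon>0$. A range $Nk\prec K$ means $Nk\le Z^\varepsilon K$, and rapidly decaying tails beyond such a range are dropped.

A \emph{weight} is a member of a bounded family in $C_c^\infty((0,\infty)^p)$, that is, a family with a common compact support and uniformly bounded derivatives of each order. Estimates are uniform over any such family, and the family may change from line to line. By Fourier series, the members of a bounded family are linear combinations of a fixed bounded sequence of products of one-variable weights, with coefficients dominated by a fixed summable sequence. We refer to this as \emph{separation of variables}. Together with a dyadic decomposition, it shows that a mean square bound for fixed weights and lengths remains true when these depend on the outer variable.

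Let $\cD:=x\partial_x+\frac56$. A weight $W(x,y)$ is \emph{null} if $W=\cD V$ for a weight $V$. Its Mellin transform in $x$ then vanishes at $5/6$. For null weights we always separate variables in $V$, which preserves this property.

\section{Preliminaries}

\subsection{Characters and Gauss sums}
We refer to \cite[\S3]{DFDS} for the following facts. We have $\chi_m(n)=\chi_n(m)$. The function $\psi_k$ is a Hecke character modulo $9k$, and it is principal exactly when $k$ is a cube. Let $\mathcal E:=\{\omega^i\lambda^{i'}:0\le i,i'\le2\}$. The $\psi_\eta$ with $\eta\in\mathcal E$ are all the characters of the primary residues modulo $9$. Put
\[
g(r,n):=Nn^{-1/2}\sum_{x\bmod n}\chi_n(x)\exp\big(2\pi i\operatorname{Tr}(rx/n)\big),\qquad g(n):=g(1,n).
\]
Then $|g(n)|=\mu^2(n)$, and for all primary $m,n$,
\begin{equation}\label{twist}
g(mn)=g(m)g(n)\ov{\chi_m(n)}.
\end{equation}

\subsection{Poisson summation}
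For smooth compactly supported $V$ on $[0,\infty)$ let
\[
\widehat V(\tau):=\int_0^\infty V(x)J_0\Big(\frac{4\pi\sqrt{x\tau}}{9\sqrt3}\Big)dx.
\]
This function is smooth on $[0,\infty)$, and it and its derivatives decay rapidly. Integration by parts gives
\begin{equation}\label{hankel}
\widehat{x\partial_xV}=-(1+\tau\partial_\tau)\widehat V.
\end{equation}

\begin{lemma}\label{poisson}
Let $q=q_1q_2$ be squarefree, $\Psi=\chi_{q_1}\ov{\chi_{q_2}}$, and let $\vartheta\ll1$ be periodic modulo $9$. Then, with both sums including $0$,
\[
\sum_k\vartheta(k)\Psi(k)V\Big(\frac{Nk}K\Big)=\frac{K\,g(q_1)\ov{g(q_2)}}{\sqrt{Nq}}\sum_h\vartheta^*(h,q)\,\ov{\Psi(h)}\,\widehat V\Big(\frac{K\,Nh}{Nq}\Big)\ov{\Psi(\lambda)},
\]
where $\vartheta^*(h,q)\ll1$ depends on $q$ only modulo $9$.
\end{lemma}

\begin{proof}
Apply \cite[Lemma 3.10]{DFDS} to each class modulo $9$. The normalized Gauss sum of $\Psi$ is $g(q_1)\ov{g(q_2)}$, by the Chinese remainder theorem and reciprocity.
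\end{proof}

We always expand $\vartheta^*(h,q)\ov{\Psi(\lambda)}$ in the characters $\ov{\psi_{\eta_1}}(q_1)\psi_{\eta_2}(q_2)$ with $\eta_i\in\mathcal E$.

\subsection{Dirichlet series of Gauss sums}
Define
\[
D(r,s):=\sum_n\frac{g(r,n)}{Nn^s},\qquad D^*(r,s):=\zeta_\lambda(3s-\tfrac12)D(r,s),\qquad \Theta(r,s):=\sum_n\frac{g(n)\ov{\chi_n(r)}}{Nn^s},
\]
and $\Delta_v(s):=\prod_{\pi\mid v}(1-N\pi^{1/2-3s})$. The three series are unchanged when $r$ is multiplied by $-1$ or $\lambda^3$.

\begin{lemma}\label{kubota}
Let $r=\pm\eta_0r_1r_2^2$, with $\eta_0\in\mathcal E$ and $r_1r_2$ squarefree.

\emph{(a)} The function $(s-\frac56)(s-\frac16)D^*(r,s)$ is entire, with polynomial growth in vertical strips, and
\[
D^*(r,s)=Nr^{1/2-s}\sum_{\eta\in\mathcal E}C_\eta(r,s)D^*(\eta r,1-s).
\]
The $C_\eta(r,s)$ are holomorphic for $\Re s<5/6$, grow polynomially in strips there, and depend on $r$ only modulo a fixed power $\lambda^{A_0}$, with $A_0\ge4$.

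\emph{(b)} We have
\[
D^*(r,s)=\sum_{(j,r_2)=1}Nj^{1/2-3s}\sum_{d\mid r_1}\ov{g(d)}\chi_d(r/d)\,Nd^{1/2-2s}\,\Theta(rd^2,s).
\]

\emph{(c)} If $c$ is squarefree and coprime to $r$, then
\[
\Theta(rc^3,s)=\frac1{\Delta_{r_1r_2c}(s)}\sum_{d\mid r_1}\sum_{e\mid c}\mu(de)\,\frac{\ov{g(d)}\chi_d(r/d)}{Nd^{2s-1/2}}\,\frac{g(e)\ov{\chi_e(r/d)}}{Ne^{s}}\,D(re/d,s).
\]
\end{lemma}

\begin{proof}
Our $D(r,s)$ is $\psi(r,s+\frac12)$ in \cite[\S6]{DFDS}. Part (a) is Patterson's functional equation \cite[Theorem 6.1]{Pat}, as recorded in the proof of \cite[Lemma 6.3]{DFDS}. The coefficients depend on $r$ only through its $\lambda$-adic valuation and the exponential sums of \cite[Proposition 5.1]{Pat}. The moduli of these sums are bounded powers of $\lambda$ because $\lambda^3\nmid r$. Part (c) is \cite[Corollary 6.2]{DFDS}.

For (b), write $n=un'$ with $u\mid r^\infty$ and $(n',r)=1$, so that $g(r,n)=g(r,u)g(n')\ov{\chi_{n'}(ru)}$. By \cite[Lemmas 3.1 and 3.2]{DFDS}, $g(r,u)$ vanishes unless $u=d^2j^3$ with $d\mid r_1$ and $j\mid r_2$. In that case it equals $\mu(j)N(dj)^{1/2}\ov{g(d)}\chi_d(r/d)$.
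\end{proof}

\subsection{The basic sums}
Let $\beta$ be either $1$ or $\mu\xi$, where $\xi$ is a character of the primary residues modulo $\lambda^{A_0}$. For a weight $W$ and lengths $U,M$, put $T=UM$ and
\begin{align*}
A(k;U,M)&:=T^{-1/2}\sum_{m,b}\beta(b)\chi_{mb}(k)\,W\Big(\frac{Nm}U,\frac{Nb}M\Big),\\
G(h;U,M)&:=T^{-1/2}\sum_{\substack{(m,v)=1\\(b,vv')=1}}\beta(b)g(mb)\ov{\chi_{mb}(h)}\,W\Big(\frac{Nm}U,\frac{Nb}M\Big).
\end{align*}
All bounds for $G$ will be uniform in $v$ and $v'$. With $V$ running over one-variable weights, set
\begin{gather*}
S^*(k):=\sup_{U,V}\Big|\sum_m\frac{\psi_k(m)}{\sqrt U}V\Big(\frac{Nm}U\Big)\Big|,\qquad P^*(k;M):=\sup_{M'\le M,\,V}\Big|\sum_b\frac{\beta(b)\psi_k(b)}{\sqrt{M'}}V\Big(\frac{Nb}{M'}\Big)\Big|,\\
\cA_\beta(K,M):=\sum_{\substack{Nk\le K\\k\text{ not a cube}}}S^*(k)^2P^*(k;M)^2.
\end{gather*}

\begin{lemma}\label{reflect}
Suppose that $k$ is not a cube.

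\emph{(a)} Up to a factor $\prec1$, the supremum in $S^*(k)$ may be restricted to $U\prec Nk^{1/2}$. Also $L(s,\psi_k)\prec|s|^{O(1)}S^*(k)$ for $\frac12\le\Re s\le\frac34$.

\emph{(b)} We have $S^*(kr^3)\prec S^*(k)$ and $P^*(kr^3;M)\prec P^*(k;M)$.
\end{lemma}

\begin{proof}
Inserting or removing the Euler factors at the primes dividing $3kr$ expresses a normalized sum through shorter ones, with total mass at most $\prod_{\mathfrak p\mid3kr}(1-N\mathfrak p^{-1/2})^{-1}\prec1$. This proves (b), and it lets us pass between $\psi_k$ and its primitive character, whose conductor has norm $\ll Nk$. The approximate functional equation \cite[Theorem 5.3]{IK} and a dyadic partition then bound $L(s,\psi_k)$ by $|s|^{O(1)}$ times the restricted supremum. Mellin inversion on $\Re s=\frac12$ gives the same bound for $S^*(k)$.
\end{proof}

\section{Two applications of Poisson summation}

\subsection{Centering}
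Let $J=Z^\sigma$, where $\sigma>0$ is small and fixed. Implied constants may depend on $\sigma$. Put
\[
\mathfrak m(z):=1-J^{-z}\quad(\beta=1),\qquad\quad \mathfrak m(z):=L(1+z,\xi)\sum_{Nj\le J}\frac{\mu(j)\xi(j)}{Nj^{1+z}}\quad(\beta=\mu\xi).
\]
In both cases $\mathfrak m(z)=1+\sum_{R\ge J}\gamma(R)R^{-z}$ for $\Re z>0$, and $\sum_{R\le Z^{O(1)}}|\gamma(R)|\prec1$. Define
\[
W^\circ(x,y):=W(x,y)+\sum_{R\ge J}\gamma(R)W(x/R,Ry).
\]
This operation commutes with multiplication by functions of $xy$. Let $A^\circ$ and $G^\circ$ be the sums formed with $W^\circ$. Then
\begin{equation}\label{center}
A^\circ(k;U,M)=A(k;U,M)+\sum_{J\le R\ll M}\gamma(R)A(k;UR,M/R),
\end{equation}
and likewise for $G^\circ$. Let $A^\flat$ be $A^\circ$ restricted to squarefree $mb$ with $(m,v)=(b,vv')=1$.

\begin{lemma}\label{pointwise}
We have $|A^\flat(k;U,M)|^2\prec\mathfrak a(k)$, where $\mathfrak a(k):=M+UJ$ if $k$ is a cube, and $\mathfrak a(k):=S^*(k)^2P^*(k;M)^2$ otherwise.
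\end{lemma}

\begin{proof}
Let $L_\beta(s,\psi)=\sum_b\beta(b)\psi(b)Nb^{-s}$. Comparing Euler products, the double Dirichlet series underlying $A^\flat$ is
\[
L(s_1,\psi_k)L_\beta(s_2,\psi_k)E(s_1,s_2),
\]
where the Dirichlet series $E$ converges absolutely for $\Re s_i\ge\frac12+\varepsilon$, with absolute sum $\prec1$. If $k$ is not a cube, we expand $E$, use \eqref{center}, and separate variables.

If $k$ is a cube we may replace $\psi_k$ by $1$, after changing $E$. Then
\[
\sqrt T\,A^\flat=\frac1{(2\pi i)^2}\iint\widetilde W(s_1,s_2)\,\mathfrak m(s_2-s_1)\zeta_\lambda(s_1)L_\beta(s_2,1)E(s_1,s_2)U^{s_1}M^{s_2}\,ds_1ds_2
\]
on $\Re s_1=1+\varepsilon$ and $\Re s_2=1+2\varepsilon$, where $\widetilde W$ is the Mellin transform. Move $s_1$ to the line $\frac12+\varepsilon$. The new integral is $\prec U^{1/2}M$. In the residue at $s_1=1$, the function $\mathfrak m(s_2-1)L_\beta(s_2,1)$ equals
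\[
(1-J^{1-s_2})\zeta_\lambda(s_2)\qquad\text{or}\qquad\sum_{Nj\le J}\mu(j)\xi(j)Nj^{-s_2}.
\]
Both are entire. Moving $s_2$ to the line $\frac12+\varepsilon$ shows that the residue is $\prec U(MJ)^{1/2}$.
\end{proof}

\subsection{From Gauss sums to characters}

\begin{lemma}\label{second}
For every $P\ge1$,
\[
\sum_{Nh\le H}|G^\circ(h;U,M)|^2\prec HP^2\Big(1+\frac1T\sum_{Nk\prec T^2/(HP^3)}\mathfrak a(k)\Big).
\]
\end{lemma}

\begin{proof}
First let $P=1$. Write $G^\circ(h)=T^{-1/2}\sum_n\kappa_ng(n)\ov{\chi_n(h)}$, where $\kappa_n\prec1$ is supported on squarefree $n$ with $Nn\asymp T$. Majorize the range of $h$ smoothly and expand the square. Put $n_i=tn_i'$ with $t=(n_1,n_2)$, and let $\Psi=\chi_{n_1'}\ov{\chi_{n_2'}}$. By \eqref{twist}, the Gauss sums and characters combine to
\[
g(n_1')\ov{g(n_2')}\,\ov{\Psi(th)}\,\mathbf 1_{(h,t)=1}.
\]
Remove the last condition by M\"obius inversion, writing $t=ef$ and $h=eh'$, and apply Lemma \ref{poisson} to $h'$. The zero frequency forces $n_1=n_2$ and contributes $\prec H$. For a frequency $k\ne0$ the Gauss sums cancel, the remaining character is $\Psi(kef^2)$, and $N(kef^2)\prec T^2/H$.

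Next remove the condition $(n_1',n_2')=1$ with a M\"obius variable $d$, and distribute the primes of $efd$ between $m$ and $b$. The kernel depends only on $Nn_1$ and $Nn_2$, so separating variables preserves the centering. The non-zero frequencies are thus bounded by expressions
\[
\frac HT\sum_{d,e,f}\frac1{N(de)}\sum_{N(kef^2)\prec T^2/H}|A_1^\flat(\eta_1kef^2)A_2^\flat(\eta_2kef^2)|,
\]
where the $A_i^\flat$ have lengths at most $U$ and $M$. Lemma \ref{pointwise} and the divisor bound finish the case $P=1$.

We may now assume that $P$ is large. Let $N\pi\sim P$. Separating the terms with $\pi\mid mb$ and using \eqref{twist}, we find
\[
|G^\circ(h;U,M)|\le|G^\circ(h\pi^3;U,M)|+P^{-1/2}\big(|G^\circ(h\pi;U/N\pi,M)|+|G^\circ(h\pi;U,M/N\pi)|\big).
\]
Square, sum over $h$, and average over $\pi$. Each value of $h\pi^3$ or $h\pi$ occurs $\prec1$ times. We obtain $P^{-1}$ times a mean square with parameters $(HP^3,T)$, plus $P^{-2}$ times one with parameters $(HP,T/P)$. The case $P=1$ bounds both as required.
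\end{proof}

\begin{corollary}\label{transfer}
Let $\Lambda\ge1$, $C\ge0$ and $K_0>0$. Suppose that
\begin{equation}\label{hyp}
\cA_\beta(K',M)\prec\Lambda(K'+CK'^{2/3})+K'^{1/2}M\qquad\text{for all }K'\prec K_0.
\end{equation}
Then for $U'\le U$, $M'\le M$ and $T'=U'M'$,
\begin{multline*}
\sum_{Nh\le H}|G^\circ(h;U',M')|^2\prec H+H^{1/2}M+(H^2/T')^{1/3}UJ\\
+(HT')^{1/3}\Big(\Lambda(K_0^{1/3}+C)+\frac{UM}{K_0^{2/3}}+\frac M{K_0^{1/6}}+\frac{UJ}{K_0^{1/3}}\Big).
\end{multline*}
\end{corollary}

\begin{proof}
Put $K_1=\min(K_0,T'^2/H)$ and take $P^3=T'^2/(HK_1)$ in Lemma \ref{second}. The sum over $k$ contains $\prec K_1^{1/3}$ cubes, and it is empty unless $1\prec K_1$. This gives the bound
\[
(HT')^{1/3}K_1^{-2/3}\big(T'+\Lambda(K_1+CK_1^{2/3})+K_1^{1/2}M+K_1^{1/3}UJ\big).
\]
Now insert the two possible values of $K_1$.
\end{proof}

\subsection{From characters to Gauss sums}
Put $\cD_i:=x\partial_x+x_i\partial_{x_i}+\frac43$. We consider functions $\Omega(x;x_1,y_1,x_2,y_2)$ of two types:
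\begin{itemize}
\item[(I)] $\Omega=V(x)W^\circ(x_1,y_1)\ov{W^\circ(x_2,y_2)}$, with a fixed $V\in C_c^\infty(\mathbb R)$;
\item[(II)] $\Omega=\cD_1\cD_2\Omega_0$, with $\Omega_0$ a weight.
\end{itemize}
Let $T_i=U_iM_i$, let $\vartheta\ll1$ be periodic modulo $9$, and define
\[
\cT(t):=\sum_{k\in\Z[\omega]}\vartheta(k)\sum_{m_i,b_i}\frac{\beta(b_1)\ov{\beta(b_2)}}{\sqrt{T_1T_2}}\,\chi_{m_1b_1}\ov{\chi_{m_2b_2}}(tk)\,\Omega\Big(\frac{Nk}K;\frac{Nm_1}{U_1},\frac{Nb_1}{M_1},\frac{Nm_2}{U_2},\frac{Nb_2}{M_2}\Big).
\]
Its \emph{zero frequency} $\cT_0(t)$ is obtained by replacing each periodic function of $k$ by its mean value, and the sum over $k$ by the corresponding integral over $\mathbb C$.

\begin{lemma}\label{first}
For $i=1,2$, let $\fb_i(H,T)$ be a non-negative linear combination of
\begin{equation}\label{monomials}
H,\qquad H^{2/3},\qquad H^{1/2},\qquad (HT)^{1/3},\qquad (H^2/T)^{1/3}.
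\end{equation}
Suppose that $\sum_{Nh\le H'}|G(h;U',M')|^2\prec\fb_i(H',U'M')$ for all $H'$, $U'\le U_i$ and $M'\le M_i$. Here $G$ is centered in type \emph{(I)} and has a null weight in type \emph{(II)}. Then, with $H=T_1T_2/K$,
\[
\sum_{N\ell\sim L}|\cT(c\ell^2)-\cT_0(c\ell^2)|\prec\frac{Nc^2\,LK}{\sqrt{T_1T_2}}\sqrt{\fb_1(H,T_1)\fb_2(H,T_2)}.
\]
The functions $\vartheta$ and $\Omega$ may depend on $\ell$.
\end{lemma}

\begin{proof}
Write $m_ib_i=u_in_i$, where $n_1n_2$ is the product of the primes dividing $m_1b_1m_2b_2$ exactly once. Then $u_1u_2$ is squarefull. Let $a_1,a_2,a_0$ be the products of the primes dividing $u_1u_2$ whose exponent in $u_1u_2^2$ is congruent to $1,2,0$ modulo $3$ respectively. Thus
\[
\chi_{u_1}\ov{\chi_{u_2}}(k)=\chi_{a_1}\ov{\chi_{a_2}}(k)\mathbf 1_{(k,a_0)=1}.
\]
Every prime exponent in $u_1u_2^2$ and in $u_1^2u_2$ is at least $2$, so
\begin{equation}\label{divis}
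a_0^3a_1^4a_2^2\mid u_1u_2^2,\qquad a_0^3a_1^2a_2^4\mid u_1^2u_2.
\end{equation}

Remove $(k,a_0)=1$ by M\"obius inversion, with $a_0=ef$ and $e\mid k$. Apply Lemma \ref{poisson} with $q_i=a_in_i$. The terms $h=0$ give $\cT_0$, and the others may be restricted to
\[
Nh\prec H\,N(ea_1a_2)/N(u_1u_2).
\]
The new smooth factor is
\begin{equation}\label{kernel}
(x_1y_1x_2y_2)^{-1/2}\,\widehat\Omega\Big(\frac{\tau}{x_1y_1x_2y_2};x_1,y_1,x_2,y_2\Big),
\end{equation}
where $\tau>0$ does not depend on $n_1,n_2$. By \eqref{hankel}, applying $\cD_i$ to $\Omega$ amounts to applying $x_i\partial_{x_i}+\frac56$ to \eqref{kernel}. So separation of variables produces null weights in type (II). In type (I) it produces centered ones.

Remove $(n_1,n_2)=1$ with a M\"obius variable $d$, use \eqref{twist} to detach $a_id$ from the Gauss sums, and distribute $u_id$ between $m_i$ and $b_i$ in $\prec1$ ways. We are left with sums
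\begin{equation}\label{dual}
\frac K{\sqrt{T_1T_2}}\sum_{\ell,u_1,u_2,e,d,h}\frac{|G_1(h_1)G_2(h_2)|}{N(ed)N(a_1a_2)^{1/2}},\qquad h_i=\eta_ihc^2\ell e^2da_i.
\end{equation}
Here $G_i$ has total length $T_i'=T_i/N(u_id)$. Its variables must be coprime to $u_1u_2d$. Coprimality with $eda_i$ is enforced by the character, so we can take $v=fa_{3-i}$ and $v'=1$.

Restrict all variables to dyadic ranges, and put $H'=HLNc^2$. Then $Nh_i\prec H_i$, where $H_i\asymp H'N(e^3da_i^2a_{3-i})/N(u_1u_2)$. Given $h_i$, $f$ and $a_{3-i}$, the remaining variables take $\prec1$ values, since $u_1u_2$ has radical $efa_1a_2$. Hence
\[
\sum|G_i(h_i)|^2\prec N(fa_{3-i})\,\fb_i(H_i,T_i').
\]
From \eqref{divis} we get
\[
H_iT_i'\ll\frac{H'T_i}{Nf^3},\qquad\frac{H_i^2}{T_i'}\ll\frac{H'^2}{T_i}\frac{N(ed)^3}{Nf^3},\qquad\text{and so}\qquad H_i\ll H'\frac{N(ed)}{Nf^2}.
\]
Checking each monomial in \eqref{monomials} gives
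\[
\fb_i(H_i,T_i')\ll\frac{N(ed)}{Nf}\,\fb_i(H',T_i)\ll\frac{N(ed)}{Nf}\,LNc^2\,\fb_i(H,T_i).
\]
Apply Cauchy--Schwarz to \eqref{dual}. The powers of $Nd,Ne,Nf,Na_1,Na_2$ cancel, and the lemma follows.
\end{proof}

\section{Second moment bounds}

From now on $\alpha:=17/21$. By Lemma \ref{reflect}(a), the next result contains Proposition \ref{upper}.

\begin{prop}\label{Abound}
We have $\cA_1(K,M)\prec K$ and $\cA_{\mu\xi}(K,M)\prec K+K^{1/2}M+K^{2/3}M^\alpha$.
\end{prop}

We need one lemma for the inductive step and one to end the recursion.

\begin{lemma}\label{step}
If $K\ge1$ and \eqref{hyp} holds with $\Lambda=J^2$ and $K_0=K/J$, then
\[
\cA_\beta(K,M)\prec\cA_\beta(K,M/J)+J^2(K+CK^{2/3}+K^{1/2}M).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{reflect}(a), it suffices to bound $\sum|A(k;U,M')|^2$ over non-cubes, for a fixed weight and fixed $U\prec K^{1/2}$ and $M'\le M$. By \eqref{center}, replacing $A$ by $A^\circ$ costs $\prec\cA_\beta(K,M/J)$. Extending the sum smoothly to all $k$, we obtain a sum $\cT(1)$ of type (I), with $T_1=T_2=T=UM'$. There are $O(T)$ pairs $n_1,n_2$ of norm $\asymp T$ with $n_1n_2^2$ a cube, so $\cT_0(1)\prec K$.

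Apply Lemma \ref{first} with the bound of Corollary \ref{transfer}. For $H=T^2/K$, the products of $K/T$ with $H$, $H^{1/2}$, $(H^2/T)^{1/3}$, $(HT)^{1/3}$ are $T$, $K^{1/2}$, $K^{1/3}$, $K^{2/3}$ respectively. Hence
\[
\cT(1)\prec J^2(K+CK^{2/3})+J^{2/3}K^{1/2}M+J^{4/3}K^{5/6}.\qedhere
\]
\end{proof}

\begin{lemma}\label{halasz}
Let $\beta=\mu\xi$ and $K\le M^{8/7}$. Then $\sum P^*(k;M)^4\prec M^2$, where the sum is over cube-free $k$ with $Nk\le K$.
\end{lemma}

\begin{proof}
We may replace $P^*$ by a fixed sum $P(k)=\sum_{Nb\ll M}\kappa_b\psi_k(b)$ over squarefree $b$, with $\sum|\kappa_b|^2\ll1$. The cubic large sieve \cite[Theorem 2]{HB2} states that for such coefficients
\[
\sum_{Na\le R}\mu^2(a)\Big|\sum_b\kappa_b\chi_a(b)\Big|^2\prec R+M+(RM)^{2/3}.
\]
Write $k=\pm\eta k_1k_2^2$ with $k_1k_2$ squarefree, and split $k_1,k_2$ dyadically. The smaller one has norm $\ll K^{1/3}$. Fixing it and applying the large sieve to the other gives
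\[
\sum_k|P(k)|^2\prec K+K^{1/3}M+(KM)^{2/3}.
\]
So the $k$ with $|P(k)|^4\le Z^\varepsilon K$ contribute $\prec K^{3/2}+K^{5/6}M+K^{7/6}M^{2/3}\ll M^2$.

Let $\mathcal K$ be the set of the remaining $k$. If $k'\ne\pm k$, then $\psi_k\ov{\psi_{k'}}$ is non-principal with modulus of norm $\ll K^2$. Its smooth sums are $\prec K$ by P\'olya--Vinogradov. The Hal\'asz--Montgomery inequality, applied to the polynomial $P^2$ of length $\ll M^2$, gives
\[
\sum_{k\in\mathcal K}|P(k)|^4\ll Z^{\varepsilon/2}(M^2+K|\mathcal K|).
\]
The last term is absorbed by the left side.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Abound}]
We prove, for all $M$, that
\begin{equation}\label{claim}
\cA_1(K,M)\prec J^2K,\qquad\cA_{\mu\xi}(K,M)\prec J^2(K+K^{2/3}M^\alpha)+K^{1/2}M.
\end{equation}
This suffices, as $\sigma$ is arbitrary. Both sums are empty for $K<1$. We deduce each bound at $K$ from the same bound for all $K'\le KJ^{-1/2}$. This takes $O(1/\sigma)$ steps, so the factors $Z^\varepsilon$ remain harmless. The inductive hypothesis supplies \eqref{hyp} with $\Lambda=J^2$ and $K_0=K/J$. We may thus apply Lemma \ref{step} to $M,M/J,M/J^2,\dots$, until the sum vanishes.

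For $\beta=1$ we take $C=0$. Lemma \ref{reflect}(a) allows us to assume $M\prec K^{1/2}$, and the first bound in \eqref{claim} follows. In particular $\sum S^*(k)^4\prec K$ over non-cubes with $Nk\le K$.

Now let $\beta=\mu\xi$. If $K\le M^{8/7}$, write $k=k_0r^3$ with $k_0$ cube-free. Lemma \ref{reflect}(b), Cauchy--Schwarz and Lemma \ref{halasz} give directly
\[
\cA_{\mu\xi}(K,M)\prec\sum_r(K/Nr^3)^{1/2}M\ll K^{1/2}M.
\]
If $K>M^{8/7}$, then $K^{1/2}M\le K^{2/3}M^\alpha$, and Lemma \ref{step} with $C=M^\alpha$ completes the induction.
\end{proof}

\section{Twisted sums of cubic Gauss sums}

For null weights, the mean square of $G$ stops growing once $U$ exceeds $(HM)^{1/2}$.

\begin{prop}\label{Gbound}
Let $\beta=\mu\xi$, let $W$ be null, and put $T^*=\min(UM,H^{1/2}M^{3/2})$. Then
\[
\sum_{Nh\le H}|G(h;U,M)|^2\prec H+H^{1/2}M+(HT^*)^{1/3}\big(T^{*1/3}+M^\alpha\big).
\]
In particular the left side is $\prec\fB(H):=H+H^{1/2}M^{1/2+\alpha}+H^{2/3}M$.
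\end{prop}

\begin{proof}
It suffices to prove this with an extra factor $J$. The sum is empty unless $M\gg1$. By induction, in $O(1/\sigma)$ steps, we may assume the bound when the second length is at most $M/J$, for all values of the other parameters.

\emph{Step 1: the range $U\prec(HM)^{1/2}$.} The extra terms in the analogue of \eqref{center} for $G$ have the same total length $T=UM$ and the same null weight. They are covered by the inductive hypothesis. For $G^\circ$ we use Corollary \ref{transfer} and Proposition \ref{Abound}, with
\[
\Lambda=1,\qquad C=M^\alpha,\qquad K_0=\max(T,M^{3\alpha},U^{3/2}).
\]
Since $\alpha\ge2/3$, the resulting bound is $J$ times
\[
H+H^{1/2}M+(H^2/T)^{1/3}U+(HT)^{1/3}(T^{1/3}+M^\alpha+U^{1/2}).
\]
In the present range $U^3\prec HT$. Hence $(H^2/T)^{1/3}U\prec H$ and
\[
(HT)^{1/3}U^{1/2}\prec(HT)^{1/2}\le H+H^{1/3}T^{2/3}.
\]
This proves the claim in this range, and the same argument applies with any $M'\le M$.

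It remains to prove the bound $J\fB(H)$ for all $U$. Note that
\begin{equation}\label{scale}
\fB(RH)\le R\,\fB(H),\qquad\fB(H/R)\le R^{-1/2}\fB(H)\qquad(R\ge1).
\end{equation}
We also use the following consequence of \eqref{twist}. If $h=d_1h'$, $b=d_2b'$ and $d=d_1d_2$, then
\begin{equation}\label{key}
g(b)\ov{\chi_b(h)}\,\chi_d(hb/d)=\epsilon\,g(b')\ov{\chi_{b'}(h')}\,\mathbf 1_{(b',d)=1},
\end{equation}
where $|\epsilon|\le1$ and $\epsilon$ does not depend on $b'$.

\emph{Step 2: the complete series.} Let $\Re s_0=\frac12+\varepsilon$. For cube-free $h$ and a weight $V$, put
\[
\mathcal P(h;M):=M^{-1/2}\sum_{(b,v_0)=1}\beta(b)g(b)\ov{\chi_b(h)}\,V(Nb/M)\,D(hb,s_0).
\]
Only cube-free $hb$ occur here. We claim that, uniformly in $v_0$ and $M'\le M$,
\begin{equation}\label{Pbound}
\sum_{\substack{Nh\le H\\h\text{ cube-free}}}|\mathcal P(h;M')|^2\prec|s_0|^{O_\varepsilon(1)}J\fB(H).
\end{equation}
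The argument is the same for each $M'$, so take $M'=M$. We may replace $D$ by $D^*$. Let $U_0=(HM)^{1/2}$, $r=hb$, and
\[
\Phi(s):=\frac{(s-\frac56)(s-\frac16)}{(s_0-\frac56)(s_0-\frac16)}\,\frac{\exp((s-s_0)^2)}{s-s_0}.
\]
Cauchy's theorem and Lemma \ref{kubota}(a) give
\begin{multline*}
D^*(r,s_0)=\frac1{2\pi i}\int_{(2)}D^*(r,s)U_0^{s-s_0}\Phi(s)\,ds\\
-\sum_{\eta\in\mathcal E}\frac{U_0^{1/2-s_0}}{2\pi i}\int_{(2)}D^*(\eta r,s)\Big(\frac{Nr}{U_0}\Big)^{s-1/2}C_\eta(r,1-s)\Phi(1-s)\,ds.
\end{multline*}
Fix $h$ and $b$ modulo $\lambda^{A_0}$, and detect the class of $b$ by characters. These are absorbed into $\xi$, as is the factor $\psi_\eta(b)$ that arises from replacing $\ov{\chi_b(h)}$ by $\ov{\chi_b(\eta h)}$.

Both kernels contain the factor $s-\frac56$. So each integral is the sum of the Dirichlet coefficients of $D^*(\eta r,s)$ against a function $U_1^{-1/2}(\cD V_1)(x/U_1)$. Here $U_1\in\{U_0,Nr/U_0\}$ is $\ll U_0$, and for all $p,A\ge0$,
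\[
x^pV_1^{(p)}(x)\ll|s_0|^{O_{p,A}(1)}x^{-1/2-2\varepsilon}(1+x)^{-A}.
\]
A dyadic partition of $V_1$ yields null weights at lengths $\prec U_0$. The dependence of $U_1$ on $Nb$ goes into the second variable of the weight.

Now insert Lemma \ref{kubota}(b), write $d=d_1d_2$ with $d_1\mid h$ and $d_2\mid b$, and use \eqref{key}. The variable $j$ divides the length by $Nj^3$ and carries the factor $Nj^{-1}$, so it is harmless. Up to powers of $|s_0|$, we obtain
\[
\mathcal P(h;M)\prec\sum_{\eta}\sum_{d_1\mid h}\sum_{Nd_2\ll M}\frac1{Nd_1^{1/2}Nd_2}\sup\Big|G\Big(\frac{\eta h}{d_1};U',\frac M{Nd_2}\Big)\Big|.
\]
The supremum is over $\xi$, null weights, and $U'\prec U_0/Nd^2$, and the coprimality parameters are $(v,v')=(d,v_0)$. These sums lie in the range of Step 1. Cauchy--Schwarz and the divisor bound give \eqref{Pbound}.

\emph{Step 3: arbitrary $U$.} We may assume that $W=W_1(x)V(y)$, with $\widetilde W_1(\frac56)=0$. By \eqref{twist} and Mellin inversion,
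\[
G(h;U,M)=\frac1{2\pi i}\int\widetilde W_1(s)\frac{U^{s-1/2}}{\sqrt M}\sum_{(b,vv')=1}\beta(b)g(b)\ov{\chi_b(h)}V\Big(\frac{Nb}M\Big)\Theta(hbv^3,s)\,ds.
\]
By Lemma \ref{kubota}, the contour can be moved to $\Re s=\frac12+\varepsilon$ without crossing a pole.

Write $h=h_0k^3$ with $h_0$ cube-free. Let $c$ be the product of the primary primes that divide $kv$ but not $h_0$. Then $b$ is coprime to $h_0c$, and $\Theta(hbv^3,s)=\Theta(h_0bc^3,s)$. Apply Lemma \ref{kubota}(c), write $d=d_1d_2$ with $d_1\mid h_0$ and $b=d_2b'$, and use \eqref{key}. The only remaining dependence on $b'$ that is not of the shape in $\mathcal P$ is the factor
\[
\Delta_{b'}(s)^{-1}=\sum_{j\mid b'}\delta_j(s),\qquad\delta_j(s)\prec Nj^{-1}.
\]
Extracting $j$ from $b'$ by \eqref{twist}, we find
\[
G(h;U,M)\prec\int|\widetilde W_1(s)|\sum_{d_1\mid h_0}\sum_{e\mid kv}\sum_{N(d_2j)\ll M}\frac{|\mathcal P(h_0ej/d_1;M/N(d_2j))|}{N(d_1e)^{1/2}Nd_2\,Nj^{3/2}}\,|ds|.
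\]
Here $s_0=s$, only cube-free arguments of $\mathcal P$ occur, and $v_0$ is the primary part of $vv'kd$.

Square and sum over $h_0$ and $k$. We use Minkowski's inequality in $s,d_2,j$, and Cauchy--Schwarz with the divisor bound in $d_1,e$. By \eqref{Pbound} and \eqref{scale}, the sum over $h_0$ of $|\mathcal P|^2$ is
\[
\prec|s|^{O_\varepsilon(1)}J\,N(ej)\,Nk^{-3/2}\,\fB(H).
\]
The sum over $k$ converges, and those over $d_1,d_2,e,j$ are $\prec1$. This completes the induction.
\end{proof}

\section{Moment asymptotics: proof of Proposition \ref{moments}}

Fix $\theta<28/69$, and let $\nu>0$ be small in terms of $\theta$. In this section
\[
\beta=\mu,\qquad M=Z^\theta,\qquad Z^{1-\nu}\le X\le Z.
\]
Thus the mollifier stays fixed while $X$ varies. At the end we take $X=Z$. Since $\alpha\theta<1/3$ and $\theta<1/2$, Proposition \ref{Abound} gives
\begin{equation}\label{apriori}
\cA_\mu(2X/R,M)\prec XR^{-1/2}\qquad(R\ge1).
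\end{equation}

\subsection{The off-diagonal terms}

\begin{lemma}\label{off}
Suppose that $M_1,M_2\ll M$, $Nc\le Z^\nu$, $U_1U_2L^2\le XZ^{2\nu}$ and $K=X/(L^2Nc)$. Then for $\Omega$ of type \emph{(II)},
\[
\sum_{N\ell\sim L}|\cT(c\ell^2)-\cT_0(c\ell^2)|\ll XZ^{-\nu}.
\]
\end{lemma}

\begin{proof}
We suppress factors $Z^{O(\nu)}$. The hypotheses give
\[
H\ll M^2,\qquad T_1T_2\ll XH,\qquad L^2K^2/(T_1T_2)\ll X/H.
\]
We apply Lemma \ref{first}. By Proposition \ref{Gbound} we may choose for $\fb_i(H',T')$ either $\fB(H')$ or $H'+H'^{1/2}M+(H'T')^{1/3}(T_i^{1/3}+M^\alpha)$. Put $T_i^*=\min(T_i,H^{1/2}M^{3/2})\ll M^{5/2}$. The better choice gives
\[
\fb_i(H,T_i)\ll H^{1/2}M+(HT_i^*)^{1/3}(T_i^{*1/3}+M^\alpha)\ll H^{1/2}M^{4/3}.
\]
In $\fb_1\fb_2$, the terms that contain a factor $H^{1/2}M$ are therefore $\ll HM^{7/3}$. Since $T_1^*T_2^*\ll XH$, the rest is
\[
\ll HX^{1/3}\big((XM^2)^{1/3}+M^{5/6+\alpha}\big).
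\]
Hence the square of our sum is
\begin{equation}\label{final}
\ll Z^{O(\nu)}X\big(M^{7/3}+(XM)^{2/3}+X^{1/3}M^{5/6+\alpha}\big).
\end{equation}
As $5/6+\alpha=23/14$, this saves a power over $X^2$ when $\theta<28/69$ and $\nu$ is small.
\end{proof}

\subsection{Extension to all moduli}
Let $k\equiv1\pmod9$ and $Q_w(k):=\sum_{\ell^2\mid k}\mu^2(\ell)N\ell^{-2w}$. Put
\[
\mathcal G_1(w):=(1-4w^2)^2\exp(w^2),\qquad\mathcal G_2(w):=\mathcal G_1(w)\Big(\frac3{4\pi^2}\Big)^w\Big(\frac{\Gamma(\frac12+w)(1-3^{-1/2})}{\Gamma(\frac12)(1-3^{-1/2-w})}\Big)^2,
\]
and define
\begin{align*}
I_1(k)&:=\frac1{2\pi i}\int_{(2)}L(\tfrac12+w,\psi_k)(Z^\nu Nk)^w\mathcal G_1(w)\frac{dw}w,\\
I_2(k)&:=\frac1{\pi i}\int_{(2)}Q_w(k)L(\tfrac12+w,\psi_k)L(\tfrac12+w,\ov{\psi_k})Nk^w\mathcal G_2(w)\frac{dw}w.
\end{align*}
For squarefree $k\ne1$, moving the contour far to the left gives $I_1(k)=L(\frac12,\psi_k)+O(Z^{-10})$.

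Let $k=k_1k_2^2\ne1$ be cube-free. Then $\chi_k$ is primitive of conductor $k_1k_2$, and $\chi_k(\lambda)=1$. The function $Nk_2^wQ_w(k)=\prod_{\pi\mid k_2}(N\pi^w+N\pi^{-w})$ is even. By Hecke's functional equation, the integrand of $I_2(k)$ is therefore odd, and its only pole is at $w=0$. Thus
\begin{equation}\label{positive}
I_2(k)=Q_0(k)\,|L(\tfrac12,\psi_k)|^2\ge0.
\end{equation}

For general $k$, move both contours to $\Re w=\varepsilon$. The zero of $\mathcal G_1$ cancels any pole at $w=\frac12$. By Lemma \ref{reflect}(a),
\begin{equation}\label{Ibound}
I_i(k)\prec S^*(k)^i\ \text{ if $k$ is not a cube},\qquad I_i(k)\prec1\ \text{ if $k$ is a cube}.
\end{equation}
Also $\cM(k)\prec P^*(k;M)\ll M^{1/2}$.

Fix a large constant $Y$, on which implied constants may depend. Let $\varpi_1=\mu^2$. Let $\varpi_2$ be the indicator function of the cube-free $k$ that are divisible by no $\pi^2$ with $N\pi\le Y$. Then $\varpi_i(k)=\sum_{c\mid k}\rho_i(c)$ with $|\rho_i|\le1$. Here $\rho_1$ is supported on squares, and $\rho_2$ on the elements $c_1^2t^3$ with $Nc_1\ll1$. Define
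\begin{align*}
\cS_1(X;F)&:=\sum_{k\equiv1\pmod9}\varpi_1(k)I_1(k)\cM(k)F(Nk/X),\\
\cS_2(X;F)&:=\sum_{k\equiv1\pmod9}\varpi_2(k)I_2(k)|\cM(k)|^2F(Nk/X).
\end{align*}
Up to a negligible error, $\cS_1$ is the first mollified moment. By \eqref{positive}, $\cS_2$ majorizes the second when $F\ge0$.

Expand $\varpi_i$, $Q_w$, the $L$-functions and the mollifiers. Let $\cS_i^0$ be the sum of the zero frequencies of the resulting sums over $k$, and put $\cR_i:=\cS_i-\cS_i^0$.

\subsection{The error term}

\begin{lemma}\label{error}
For every smooth $F$ supported in $(1,2)$ and $i=1,2$, we have $\cR_i(Z;F)\prec Z^{1-\nu/6}$.
\end{lemma}

\begin{proof}
We first show that for $Z^{1-\nu}\le X\le Z$,
\begin{equation}\label{two}
\cR_i(X;F)\prec X,\qquad\cR_i(X;\cD^2F)\prec XZ^{-\nu/6}.
\end{equation}
The zero frequency involves only terms with $m_1b_1(m_2b_2)^2$ a cube, so a given $c$ contributes $\prec X/Nc$ to $\cS_i^0$. Together with \eqref{apriori} and \eqref{Ibound}, this proves the first bound.

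For the second, we begin by discarding the terms with $Nc>Z^\nu$. In $\cS_i^0$ they contribute $\prec XZ^{-\nu/2}$. In $\cS_i$, the cubes $k$ contribute $\prec X^{1/3}M$. By Lemma \ref{reflect}(b) and \eqref{apriori}, the other $k$ contribute to $\cS_2$ an amount
\[
\prec\sum_{Nt\gg Z^{\nu/3}}\cA_\mu(2X/Nt^3,M)\prec XZ^{-\nu/6}.
\]
In $\cS_1$ only $O(XZ^{-\nu/2})$ values of $k$ are involved, and Cauchy--Schwarz gives $\prec XZ^{-\nu/4}$.

Now fix $c$ with $Nc\le Z^\nu$, and let $i=2$. Write the variable of $Q_w$ as $\ell_0\ell$, with $\ell_0\mid c$ and $(\ell,c)=1$, and fix $\ell_0$. As $c$ is squarefull, the divisibility conditions become $c\ell^2\mid k$. In the variables $x=Nk$, $x_1=Nm_1$, $x_2=Nm_2$, the smooth factor of $\cS_2(X;F)$ is
\[
\Omega_F=F(x/X)\,(x_1x_2)^{-1/2}\,V_2\big(x_1x_2N(\ell_0\ell)^2/x\big)
\]
times a function of $Nb_1$ and $Nb_2$. Here $V_2$ is the inverse Mellin transform of $2\mathcal G_2(w)/w$, so $y^pV_2^{(p)}(y)\ll(1+y)^{-A}$. The operators $x\partial_x+x_i\partial_{x_i}$ annihilate $x_1x_2/x$, and hence
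\[
\cD_1\cD_2\Omega_F=\Omega_{\cD^2F}.
\]
Split $\Omega_F$ by a smooth dyadic partition in $m_1,b_1,m_2,b_2$, apply $\cD_1\cD_2$ to each piece, and restrict to $N\ell\sim L$. The pieces with $U_1U_2L^2>XZ^{2\nu}$ are negligible. The others are sums $\cT(c\ell^2)$ of type (II), and Lemma \ref{off} applies.

The case $i=1$ is the same, with $\ell=1$ and $U_2=M_2=1$, and with $x_1x_2/(Z^\nu x)$ as the argument of the cutoff. We force $m_2=b_2=1$ by weights that are supported in $(\frac12,2)$ and equal to $1$ near $1$. This proves \eqref{two}.

Finally put $\varphi(y):=\exp(-5y/6)\,\cR_i(\exp y;F)$ for $(1-\nu)\log Z\le y\le\log Z$. Then
\[
\varphi''(y)=\exp(-5y/6)\,\cR_i(\exp y;\cD^2F)\prec Z^{(1-\nu)/6}.
\]
On the first unit interval of this range, $\varphi\prec Z^{(1-\nu)/6}$ by \eqref{two}. By the mean value theorem, $\varphi'$ obeys the same bound at some point of that interval. Taylor's formula now gives $\varphi(\log Z)\prec Z^{(1-\nu)/6}$, which is the lemma.
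\end{proof}

\subsection{The main terms}
Take $X=Z$. Let $\mathbb E$ denote the mean over $k\in\prod_{\pi}\Z[\omega]_\pi$ with respect to Haar measure. Put
\[
\delta_1:=\mathbb E\,\varpi_1=\zeta_\lambda(2)^{-1},\qquad\delta_2:=\mathbb E\,\varpi_2Q_0=\delta_1+O(1/Y).
\]
The constant in the last error term is absolute. Let $\check F(w)=\int F(x)x^wdx$, and let $c_0=2\pi/3^{9/2}$, so that $c_0X$ is asymptotically the number of $k\equiv1\pmod9$ with $Nk\le X$. Then
\begin{equation}\label{count}
\cS(1)=(c_0\delta_1\check F(0)+o(1))X.
\end{equation}
The Mellin transform $\widetilde\phi(z)$ equals $z^{-2}$ plus an entire function, and it decays rapidly in vertical strips. Mellin inversion gives
\[
\cS_2^0=\frac{2c_0X}{(2\pi i)^3\log^2M}\iiint_{(2)}X^wM^{z_1+z_2}\check F(w)\mathcal G_2(w)\widetilde\phi(z_1)\widetilde\phi(z_2)\,\mathcal Z(w,z_1,z_2)\,\frac{dw}w\,dz_1dz_2,
\]
where
\[
\mathcal Z:=\mathbb E\Big[\varpi_2(k)Q_w(k)\frac{L(\frac12+w,\psi_k)L(\frac12+w,\ov{\psi_k})}{L(\frac12+z_1,\psi_k)L(\frac12+z_2,\ov{\psi_k})}\Big].
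\]
This is an Euler product. For $\pi\nmid k$, the value $\chi_\pi(k)$ is uniformly distributed on the cube roots of unity. When all three real parts are at least $-1/10$, the factor at a prime of norm $p$ is therefore
\[
1+p^{-1-2w}+p^{-1-z_1-z_2}-p^{-1-w-z_1}-p^{-1-w-z_2}+O(p^{-6/5}).
\]
Thus
\[
\mathcal Z=\frac{\zeta_\lambda(1+2w)\zeta_\lambda(1+z_1+z_2)}{\zeta_\lambda(1+w+z_1)\zeta_\lambda(1+w+z_2)}\,E(w,z_1,z_2),
\]
with $E$ holomorphic and bounded in that region. At the origin the local factors of the $L$-functions cancel, and so do those of the zeta functions. Hence $E(0,0,0)=\delta_2$.

Move $z_1,z_2$ to the line $1/\log M$, and truncate all three integrals at height $\exp(\sqrt{\log X})$. Then move $w$ to the line $-c_1/\sqrt{\log X}$, where $c_1>0$ is small enough for the classical zero-free region. Everything except the residue at $w=0$ is $o(X)$. Write
\[
\frac2w\check F(w)\mathcal G_2(w)\mathcal Z=\frac{(w+z_1)(w+z_2)}{w^2(z_1+z_2)}\,\mathcal H(w,z_1,z_2),
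\]
so that $\mathcal H(0,0,0)=\delta_2\check F(0)$. After multiplication by $X^w$, the residue is
\[
\Big(1+\frac{z_1z_2\log X}{z_1+z_2}\Big)\mathcal H+\frac{z_1z_2}{z_1+z_2}\,\partial_w\mathcal H.
\]
Here $\mathcal H$ and $\partial_w\mathcal H$ are evaluated at $w=0$, and they grow at most polynomially on the contours.

Substitute $z_i=s_i/\log M$. On $\Re s_i=1$ the integrand is dominated by a multiple of the integrable function $|s_1s_2|^{-2}+|s_1s_2(s_1+s_2)|^{-1}$. Therefore
\[
\frac{\cS_2^0}{c_0\delta_2\check F(0)X}\longrightarrow\frac1{(2\pi i)^2}\iint\exp(s_1+s_2)\Big(\frac1{s_1^2s_2^2}+\frac1{\theta s_1s_2(s_1+s_2)}\Big)ds_1ds_2=1+\frac1\theta.
\]

For $\cS_1^0$ the Euler product is $\mathbb E[\varpi_1(k)L(\frac12+w,\psi_k)/L(\frac12+z,\psi_k)]$. Its factors are $1+O(p^{-6/5})$ when $\Re w,\Re z\ge-1/10$, and it equals $\delta_1$ at the origin. Moving both contours to $-1/10$ gives
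\[
\cS_1^0=c_0\delta_1\check F(0)X+O(X/\log X).
\]
Proposition \ref{moments} follows from these two evaluations, Lemma \ref{error} and \eqref{count}, on letting $Y\to\infty$ after $X\to\infty$. \qed

\section{Final density computation}

\begin{proof}[Proof of Theorem \ref{main}]
Take $0\le F\le1$. Cauchy--Schwarz and Proposition \ref{moments} give
\[
\sum_{\substack{q\equiv1\pmod9\\X<Nq\le2X\\L(1/2,\chi_q)\ne0}}\mu^2(q)\ \ge\ \frac{|\cS(L(1/2,\psi_q)\cM(q))|^2}{\cS(|L(1/2,\psi_q)\cM(q)|^2)}\ \ge\ \Big(\frac\theta{1+\theta}-o(1)\Big)\cS(1).
\]
The number of squarefree $q\equiv1\pmod9$ with $X<Nq\le2X$ is $(c_0\delta_1+o(1))X$. In view of \eqref{count}, we let $\check F(0)$ tend to $1$ and $\theta$ tend to $28/69$, so that $\theta/(1+\theta)$ tends to $28/97$. The theorem follows by adding up the dyadic ranges.
\end{proof}

\end{document}
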